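# Maximum Likelihood Localization and Sphere Fitting in Any Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the approximability of least squares localization: given $n$ anchors in $\mathbb R^d$ and a noisy distance to each, find the point that minimizes the sum of squared errors. This is the maximum likelihood problem behind trilateration. With an unknown offset it becomes the GPS problem, which contains geometric sphere fitting. The objective is nonconvex, and previous algorithms find stationary points, optimize a different objective, make assumptions on the data, or require $d$ to be constant.

We give a deterministic $(1+\epsilon)$-approximation for all three problems. Its running time is $n^{O(1/\epsilon^2)}$ times a polynomial in the dimension and the number of bits of precision. We also show that all three problems are strongly NP-hard, so there is no fully polynomial scheme unless P = NP. The algorithm enumerates $O(1/\epsilon^2)$ directions and handles all remaining directions with one semidefinite program. In fixed dimension we compute a global optimum to high accuracy in nearly linear time.

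## 1 Introduction

A basic problem in estimation is to locate a point from its distances to known points. We are given anchors $a_1,\dots,a_n\in\mathbb R^d$, measurements $r_1,\dots,r_n\in\mathbb R$, and positive weights $w_i$ summing to one. The goal is to minimize

$$
\phi(x,b)=\Big(\sum_{i\in[n]}w_i\big(\|x-a_i\|+b-r_i\big)^2\Big)^{1/2}.
$$

There are three standard versions.

- In *trilateration*, also called range-based source localization, $b=0$.
- In the *GPS problem*, $b\in\mathbb R$ is an unknown clock offset.
- *Sphere fitting* is the GPS problem with all $r_i$ equal. It asks for the sphere minimizing the sum of squared distances to the $a_i$.

Under independent Gaussian measurement errors, the first two versions define the maximum likelihood estimator. In positioning, $d$ is two or three. Larger $d$ arises in fitting spheres to data, and in adding a new object to a Euclidean embedding given its dissimilarities to the objects already embedded.

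These problems have a large literature (see Table 1), but little is known about their complexity. When $d$ is part of the input, we know of no earlier hardness proof and no polynomial time constant factor approximation.

We close this gap. Let OPT be the infimum of $\phi$, and let $\ell$ bound the bit length of the input numbers. For every version we compute a solution with

$$
\phi(x,b)\le(1+\epsilon)\,\mathrm{OPT}+\delta
\quad\text{in time}\quad
n^{O(1/\epsilon^2)}\,\mathrm{poly}(d,\ell,\log\tfrac1\delta)
$$

(Theorem 1). No assumption is made on the noise or the anchors. Some additive term is necessary for rational output, since OPT can be zero with only irrational minimizers. We show that polynomial dependence on $1/\epsilon$ is impossible unless P = NP, even with equal weights and equal measurements (Theorem 2). The hardness needs a growing dimension. For fixed $d$ we reach $\mathrm{OPT}+\delta$ in time $n\cdot\mathrm{poly}(\ell,\log\frac n\delta)$ (Theorem 3).

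The constant in the exponent of Theorem 1 is large and we have not optimized it. We leave open whether a running time $F(\epsilon)\cdot\mathrm{poly}(n,d,\ell,\log\frac1\delta)$ is possible.

### 1.1 Previous Work

Squaring the distances makes localization tractable. Bancroft [2] used this, together with a Lorentzian quadratic form, to solve the noiseless GPS equations. Beck, Stoica and Li [5] minimized $\sum_i(\|x-a_i\|^2-r_i^2)^2$ exactly by reducing it to a quadratic program with one quadratic constraint. Beck and Pan [4] did the same for GPS and circle fitting. Larsson, Larsson, Åström and Oskarsson [13] solve a weighted version as an eigenvalue problem, and survey the state of the original objective.

For the original objective, local methods converge to stationary points [6, 14]. One of the methods of Beck, Teboulle and Chikishev [6] repeatedly reweights the squared problem, and our quadratic model uses weights of the same kind. Semidefinite relaxations appear in [5, 17], without a worst case guarantee on the resulting point. Pun and So [18] prove global strong convexity under conditions on the geometry and the noise. Zeng et al. [21] obtain asymptotic efficiency in a statistical model.

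The closest worst case result is due to Har-Peled [12]. He gives a $(1+\epsilon)$-approximation for sphere fitting and related problems in time $O(n+\mathrm{poly}(\log n,1/\epsilon))$, where the degree of the polynomial depends on $d$. Localizing a whole network is NP-hard [20], but that reduction uses many unknown points and says nothing about a single one.

| Year | Authors | Guarantee | Comments |
|---|---|---|---|
| 1985 | Bancroft [2] | Exact | Noiseless data |
| 2007 | Har-Peled [12] | $1+\epsilon$ | Assuming $d=O(1)$ |
| 2008 | Beck, Stoica, Li [5] | Exact | Squared distances |
| 2008 | Beck, Teboulle, Chikishev [6] | Stationary point | Trilateration |
| 2012 | Beck, Pan [4] | Exact | Squared GPS equations |
| 2025 | Larsson et al. [13] | Exact | Weighted squared distances |
| – | **This paper** | $1+\epsilon$ | Any $d$, time $n^{O(1/\epsilon^2)}\mathrm{poly}$ |
| – | **This paper** | No fully polynomial scheme | Unless P = NP |
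| – | **This paper** | Additive $\delta$ | $d=O(1)$, nearly linear time |

**Table 1:** Selected results on localization and sphere fitting.

### 1.2 Overview of the Approximation Scheme

#### Squared Distances

Consider trilateration with $r_i>0$, and write $\rho_i=\|x-a_i\|$. The errors factor as

$$
\rho_i-r_i=\frac{\rho_i^2-r_i^2}{\rho_i+r_i}.
$$

The numerator is affine in $(x,\|x\|^2)$. If we freeze the denominators, we are left with a convex quadratic to be minimized over a paraboloid, which can be done in polynomial time.

#### Difficulties

The usual choices for the frozen denominators can be far off. On the line, place $n-1$ anchors at $0$ with measurement $1$, and add one anchor whose measurement is exact at $x=2$. If the added anchor is very far away, the unweighted squared problem returns $x\approx2$. If it is very close to $2$, the problem weighted by $1/r_i^2$ does the same. In both cases $\phi$ is $\Omega(\sqrt n)$ times optimal.

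So we need to know all $n$ denominators at an unknown optimum. Even that is not enough. A minimizer of the frozen problem may move to a place where the denominators are wrong. Constraints forbidding this destroy the structure that made the frozen problem solvable.

#### Few Directions Matter

The first difficulty is overcome by measuring from the anchor nearest to the optimum. At that scale every $\rho_i^2$ is a well conditioned function of one radius and one inner product. A greedy argument produces a combination of $O(1/\epsilon^2)$ anchor directions that predicts all these inner products at once. We can therefore enumerate a list of guesses, one of which has every denominator right up to a factor $1\pm O(\epsilon)$.

The greedy argument is the analysis of the perceptron [16]. Enumerating sparse combinations is a known route to additive approximation schemes [3, 8]. Here it does not determine the solution, because OPT may be exponentially smaller than the distances. It only determines the weights of a model.

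#### Building the Algorithm

For the second difficulty, we require the denominators to be right only in mean square. This gives a semidefinite program. We homogenize the paraboloid to a quadratic cone and round with random signs in a basis that diagonalizes the cone's equation. This rounding is due to Nemirovski, Roos and Terlaky [15] and Ben-Tal, Nemirovski and Roos [7]. Every rounded vector lies exactly on the cone.

Some denominators will be wrong after rounding, and a union bound over the anchors would lose a logarithmic factor. We instead bound the error at each anchor by a product of two linear forms: the model residual and the deviation from the guess. A fourth moment inequality then shows that the total error is an $O(\epsilon)$ fraction of the model value, however small that value is.

The GPS problem needs one more step. Its squared equations have spurious solutions at which the model vanishes while the true error is large. A single scalar test excludes all of them, and the rounded vectors failing this test carry negligible weight.

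### 1.3 Overview of the Other Results

For hardness, we place anchors at the origin and at the signed vectors of several orthonormal bases. At a fixed distance from the origin, strict concavity favors points whose coordinates have equal magnitude in every basis. We choose the bases so that such points encode solutions of 1-in-3 SAT.

The fixed dimension algorithm uses standard tools. It approximates the objective by polynomials on the cells of a quadtree, as in the local expansions of Greengard and Rokhlin [10], and minimizes each polynomial.

### 1.4 Paper Organization

Section 2 fixes notation. Section 3 states the properties of the guesses and the model, and Section 4 gives the algorithm. Their proofs are in Appendices A and B. Appendix C proves hardness, Appendix D treats fixed dimension, and Appendix E handles numerical precision.

## 2 Notation

### 2.1 General Notation

We write $\|\cdot\|$ for the Euclidean norm. For $v\in\mathbb R^n$ we let $\|v\|_w=(\sum_iw_iv_i^2)^{1/2}$. Matrices are bold, and $\langle\mathbf B,\mathbf Z\rangle=\mathrm{tr}(\mathbf{BZ})$ for symmetric matrices. We identify a linear form with its coefficient vector.

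### 2.2 Problem Notation

We assume $n\ge2$. The input numbers are rationals with a common denominator, and this denominator and all numerators have at most $\ell$ bits. Let $A\ge1$ be an integer bounding every $\|a_i\|$ and $|r_i|$, with $\log A=O(\ell+\log d)$. We take $\epsilon,\delta\in(0,1)$. Decreasing them by at most a factor of two, we assume that both are powers of two. Set

$$
\eta=\frac{\epsilon}{200},\qquad \Lambda=\frac{16A^2}{\delta},\qquad \delta_0=\frac{\delta}{32n}.
$$

For a point $(x,b)$ we write

$$
\rho_i=\|x-a_i\|,\qquad t_i=r_i-b,\qquad e_i=\rho_i-t_i .
$$

Thus $\phi(x,b)=\|e\|_w$. The function $\phi$ is 1-Lipschitz in $x$ and in $b$.

### 2.3 Model Notation

A *guess* consists of numbers $\hat\rho_1,\dots,\hat\rho_n$ and $\hat b$. We write

$$
\hat t_i=r_i-\hat b,\qquad N_i=\hat\rho_i+|\hat t_i|,\qquad T=\min_iN_i ,
$$

and we require $\hat\rho_i>0$ and $\hat\rho_i\ge\eta|\hat t_i|$. In particular,

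$$
\eta N_i\le2\hat\rho_i. \tag{2.1}
$$

The guess is *accurate* for $(x,b)$ if $|b-\hat b|\le\eta T$ and $|\rho_i-\hat\rho_i|\le\eta N_i$ for all $i$. Anchor $i$ is *loose* if $|\hat\rho_i-\hat t_i|\ge N_i/2$, and *tight* otherwise. A tight anchor has $\hat t_i>0$, hence $N_i=\hat\rho_i+\hat t_i$ and $\hat t_i>N_i/4$.

We use vectors $z=(z_0,y,\gamma,s)\in\mathbb R\times\mathbb R^d\times\mathbb R\times\mathbb R$. Define

$$
\mathrm{lift}(x,b)=\big(1,\;x,\;b-\hat b,\;\|x\|^2-(b-\hat b)^2\big),
\qquad
z^\top\mathbf Bz=z_0s-\|y\|^2+\gamma^2,
$$

with $\mathbf B$ symmetric. Every lift satisfies $z^\top\mathbf Bz=0$. Conversely, if $z^\top\mathbf Bz=0$ and $z_0\ne0$, then $z/z_0$ is the lift of

$$
\pi(z)=\big(y/z_0,\;\hat b+\gamma/z_0\big).
$$

Let $q_i(z)=s-2\langle a_i,y\rangle+\|a_i\|^2z_0$. On a lift, $q_i=\rho_i^2-\gamma^2$. The *model residuals* are the linear forms

$$
m_i(z)=\begin{cases}
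\big(q_i(z)+2\hat t_i\gamma-\hat t_i^{\,2}z_0\big)/N_i&\text{if $i$ is tight},\\
(\hat\rho_i-\hat t_i)\,z_0&\text{if $i$ is loose}.
\end{cases}
$$

On a lift, a tight anchor has $m_i=(\rho_i^2-t_i^2)/N_i$. The *tests* are the linear forms

$$
\theta_0(z)=\frac{\gamma}{T},\qquad
\theta_i(z)=\frac{q_i(z)-\hat\rho_i^{\,2}z_0}{\hat\rho_iN_i}\quad(i\in[n]).
$$

For trilateration we set $\hat b=0$ and delete the coordinate $\gamma$, so that $\theta_0=0$. With this convention the statements below cover all three versions.

## 3 Properties of the Model

This section shows that a short list of guesses suffices, and compares the model with the true objective. The main statement is Lemma 4, which controls the true error even at points far from the guess.

### 3.1 Where Is a Good Solution?

In the GPS problem the infimum need not be attained. We therefore compare against a nearly optimal *reference point* whose relevant scales lie in a known range.

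**Lemma 1.** *There is a feasible $(x^\circ,b^\circ)$ with $\phi(x^\circ,b^\circ)\le\mathrm{OPT}+\delta/2$, with $\|x^\circ\|,|b^\circ|\le\Lambda$, and with $\delta_0\le\|x^\circ-a_i\|\le\Lambda$ for all $i$. In the GPS problem we may also require $\delta_0\le|r_i-b^\circ|\le\Lambda$ for all $i$.*

### 3.2 How Many Guesses Are Needed?

The number of guesses does not depend on the dimension, except through the bit length.

**Lemma 2.** *In time $n^{O(1/\epsilon^2)}\mathrm{poly}(d,\ell,\log\frac1\delta)$ we can list rational guesses, one of which is accurate for $(x^\circ,b^\circ)$. Each guess has bit length $\mathrm{poly}(n,d,\ell,\frac1\epsilon,\log\frac1\delta)$.*

### 3.3 How Good Is the Model Near the Guess?

Where the guess is accurate, the tests are small and the model barely overestimates the error.

**Lemma 3.** *Suppose the guess is accurate for $(x,b)$, and let $z=\mathrm{lift}(x,b)$. Then $|\theta_0(z)|\le\eta$, and for all $i\in[n]$,*

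$$
|\theta_i(z)|\le6\eta\qquad\text{and}\qquad|m_i(z)|\le(1+8\eta)|e_i|.
$$

### 3.4 How Wrong Can the Model Be Elsewhere?

In the other direction we need only one condition, on the offset. The distances may be arbitrarily far from their guesses.

**Lemma 4.** *Let $z=\mathrm{lift}(x,b)$ satisfy $|\theta_0(z)|\le1/8$. Then for all $i\in[n]$,*

$$
|e_i|\le|m_i(z)|\,\big(1+8|\theta_i(z)|+16|\theta_0(z)|\big).
$$

## 4 The Approximation Scheme

The algorithm solves and rounds one semidefinite program for each guess. We describe it in exact arithmetic. Appendix E shows that polynomially many bits suffice.

> **Algorithm 1:** $\mathtt{Localize}(\epsilon,\delta)$
>
> 1. List the guesses of Lemma 2.
> 2. For each guess, solve program (4.1). If it is feasible, apply $\mathtt{Round}$ to the solution.
> 3. Output the point with the smallest $\phi$ among all points returned.

### 4.1 The Relaxation

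For a given guess, the program is

$$
\begin{aligned}
\text{minimize}\quad&\mathrm{val}(\mathbf Z)=\sum_{i\in[n]}w_i\,m_i^\top\mathbf Zm_i\\
\text{subject to}\quad&\mathbf Z\succeq0,\qquad \mathbf Z_{00}=1,\qquad\langle\mathbf B,\mathbf Z\rangle=0,\\
&\theta_0^\top\mathbf Z\theta_0\le\eta^2,\qquad\theta_i^\top\mathbf Z\theta_i\le36\eta^2\quad(i\in[n]).
\end{aligned}\tag{4.1}
$$

**Lemma 5.** *If the guess is accurate for $(x^\circ,b^\circ)$, then (4.1) has a feasible solution with $\sqrt{\mathrm{val}(\mathbf Z)}\le(1+8\eta)\,\phi(x^\circ,b^\circ)$.*

### 4.2 Rounding

We use a four-wise independent distribution of uniform signs. In dimension $d+3$, one supported on $O(d^2)$ vectors can be constructed in polynomial time [1].

> **Algorithm 2:** $\mathtt{Round}(\mathbf Z)$
>
> 1. Find an orthogonal $\mathbf U$ diagonalizing $\mathbf Z^{1/2}\mathbf B\mathbf Z^{1/2}$, and let $\mathbf V=\mathbf Z^{1/2}\mathbf U$.
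> 2. For each sign vector $\chi$ in the support, let $z=\mathbf V\chi$.
> 3. Call $z$ *usable* if $|z_0|\ge\eta$ and $|\theta_0(z)|\le|z_0|/8$.
> 4. Return $\pi(z)$ for every usable $z$.

**Lemma 6.** *If $\mathbf Z$ is feasible for (4.1), then $\mathtt{Round}(\mathbf Z)$ returns a point with*

$$
\phi(x,b)\le\frac{1+111\eta}{1-65\eta^2}\,\sqrt{\mathrm{val}(\mathbf Z)}.
$$

### 4.3 The Main Theorem

**Theorem 1.** *For trilateration, the GPS problem and sphere fitting, Algorithm 1 deterministically computes a rational point with $\phi(x,b)\le(1+\epsilon)\mathrm{OPT}+\delta$ in time $n^{O(1/\epsilon^2)}\mathrm{poly}(d,\ell,\log\frac1\delta)$.*

## A Properties of the Model (Proofs)

### A.1 The Reference Point

*Proof of Lemma 1.* Start from a feasible $(x,b)$ with $\phi(x,b)\le\mathrm{OPT}+\delta/8$. Let $\varrho_0=\Lambda/2\ge8A$. We first arrange that $\|x\|\le\varrho_0$.

In trilateration, $\|x\|>\varrho_0$ makes every $e_i$ exceed $6A$, while $\phi(0,0)\le2A$. In that case we replace $x$ by $0$.

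In the GPS problem, suppose $x=\varrho\omega$ with $\|\omega\|=1$ and $\varrho>\varrho_0$. For every $\varrho'\ge\varrho_0$, splitting $a_i$ along $\omega$ and its orthogonal complement gives

$$
0\le\|\varrho'\omega-a_i\|-\big(\varrho'-\langle\omega,a_i\rangle\big)\le\frac{A^2}{2(\varrho'-A)}\le\frac{A^2}{\varrho_0}=\frac\delta8 .
$$

So replacing $(x,b)$ by $(\varrho_0\omega,\;b+\varrho-\varrho_0)$ changes each $e_i$ by at most $\delta/8$. Once $\|x\|\le\varrho_0$, replace $b$ by its optimal value $\sum_iw_i(r_i-\rho_i)$. Then $|b|\le\varrho_0+2A$.

Now take any segment of length $\delta/8$ starting at $x$. The points on it within distance $\delta_0$ of some anchor have total length at most $2n\delta_0=\delta/16$. Choose $x^\circ$ on the segment outside this set. In the GPS problem, choose $b^\circ$ in the same way, away from the $r_i$.

The total loss is at most $4\cdot\delta/8$. The upper bounds follow from $\varrho_0+3A+1\le\Lambda$. ∎

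### A.2 The Guesses

*Proof of Lemma 2.* In this proof $\rho_i=\|x^\circ-a_i\|$. Let $\xi=\eta/26$, and let $G$ be the set of numbers $\delta_0(1+\xi)^k$, for integers $k\ge0$, that are at most $2\Lambda$.

*The offset.* For trilateration take $\hat b=0$. Otherwise let $l$ minimize $S=|r_l-b^\circ|$. Some $\hat S\in G$ satisfies $S\le\hat S\le(1+\xi)S$. For the correct sign, $\hat b=r_l\pm\hat S$ satisfies $|b^\circ-\hat b|\le\xi|r_i-b^\circ|$ for every $i$. Hence

$$
|b^\circ-\hat b|\le\frac{\xi}{1-\xi}|\hat t_i|\le\eta|\hat t_i|\qquad\text{for all }i. \tag{A.1}
$$

*The directions.* Let $a_j$ be an anchor nearest to $x^\circ$. Put $h=x^\circ-a_j$, $R=\|h\|$ and $g_i=a_i-a_j$. Then

$$
R\le\rho_i,\qquad\|g_i\|\le2\rho_i,\qquad\rho_i^2=R^2-2\langle h,g_i\rangle+\|g_i\|^2 .
$$

Choose $\hat R\in G$ with $R\le\hat R\le(1+\xi)R$. For each $g_i\ne0$, fix a positive rational multiple $u_i$ of $g_i$ with $\frac12\le\|u_i\|\le1$.

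Start with $\hat h=0$. While some $i$ has $|\langle h-\hat h,u_i\rangle|>\xi\hat R$, add $\pm\xi\hat Ru_i$ to $\hat h$, with the sign of that inner product. Each step decreases $\|h-\hat h\|^2$ by at least $2\xi^2\hat R^2-\xi^2\hat R^2$. So the process stops within $1/\xi^2$ steps. At that point

$$
|\langle h-\hat h,g_i\rangle|\le2\xi\hat R\|g_i\|\le4\xi(1+\xi)\rho_i^2\qquad\text{for all }i.
$$

*The distances.* Let $p_i=\hat R^2-2\langle\hat h,g_i\rangle+\|g_i\|^2$. Then

$$
|p_i-\rho_i^2|\le\big(2\xi+\xi^2+8\xi(1+\xi)\big)\rho_i^2\le11\xi\rho_i^2 .
$$

Compute a rational $\tilde\rho_i$ within a factor $1\pm\xi$ of $\sqrt{p_i}$. Then $|\tilde\rho_i-\rho_i|\le13\xi\rho_i=\eta\rho_i/2$. This gives $\rho_i\le2\tilde\rho_i$ and $|\tilde\rho_i-\rho_i|\le\eta\tilde\rho_i$. Set

$$
\hat\rho_i=\max\{\tilde\rho_i,\;\eta|\hat t_i|\}.
$$

If the first term is the maximum, then $|\rho_i-\hat\rho_i|\le\eta\hat\rho_i\le\eta N_i$. If the second is, then $0\le\rho_i\le2\hat\rho_i$, so $|\rho_i-\hat\rho_i|\le\hat\rho_i=\eta|\hat t_i|\le\eta N_i$. Together with (A.1), the guess is accurate.

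*The list.* Try every choice of $l$, $\hat S$, the sign, $j$, $\hat R$, and the sequence of at most $1/\xi^2$ signed indices. Discard a choice if some $p_i\le0$. There are at most $2n^2|G|^2(2n+1)^{1/\xi^2}$ choices, and $|G|=O(\xi^{-1}\log(\Lambda/\delta_0))$. Each guess is computed with numbers of polynomial bit length. ∎

### A.3 The Model Near the Guess

*Proof of Lemma 3.* The bound on $\theta_0$ is part of the definition of accuracy. By (2.1),

$$
|\rho_i^2-\hat\rho_i^{\,2}|\le\eta N_i(2\hat\rho_i+\eta N_i)\le4\eta N_i\hat\rho_i
\qquad\text{and}\qquad
\gamma^2\le\eta^2N_i^2\le2\eta N_i\hat\rho_i .
$$

Since $q_i(z)=\rho_i^2-\gamma^2$, we get $|\theta_i(z)|\le6\eta$.

Accuracy also gives $|\rho_i-\hat\rho_i|+|t_i-\hat t_i|\le2\eta N_i$. If $i$ is tight, then

$$
|m_i(z)|=|e_i|\,\frac{|\rho_i+t_i|}{N_i}\le(1+2\eta)|e_i|.
$$

If $i$ is loose, then $N_i\le2|m_i(z)|$, so $|m_i(z)|\le|e_i|+2\eta N_i\le|e_i|+4\eta|m_i(z)|$. The claim follows from $(1-4\eta)^{-1}\le1+8\eta$. ∎

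### A.4 The Model Elsewhere

*Proof of Lemma 4.* Write $q=q_i(z)=\rho_i^2-\gamma^2$. We first show that

$$
|\rho_i-\hat\rho_i|\le\frac{|q-\hat\rho_i^{\,2}|}{\hat\rho_i}+|\gamma|. \tag{A.2}
$$

If $q\ge0$, this follows from $|\rho_i-\sqrt q|\le|\gamma|$ and $|\sqrt q-\hat\rho_i|\le|q-\hat\rho_i^{\,2}|/\hat\rho_i$. If $q<0$, then $\rho_i<|\gamma|$ and $\hat\rho_i\le|q-\hat\rho_i^{\,2}|/\hat\rho_i$, so (A.2) holds again.

Let $\Delta_i=(|\rho_i-\hat\rho_i|+|t_i-\hat t_i|)/N_i$. Since $|t_i-\hat t_i|=|\gamma|$ and $T\le N_i$, inequality (A.2) gives

$$
\Delta_i\le|\theta_i(z)|+2|\theta_0(z)|.
$$

It remains to show $|e_i|\le|m_i(z)|(1+8\Delta_i)$.

If $i$ is loose, then $|e_i|\le|m_i(z)|+\Delta_iN_i\le|m_i(z)|(1+2\Delta_i)$.

If $i$ is tight, the hypothesis gives $t_i\ge\hat t_i-T/8\ge N_i/8$. Hence $\rho_i+t_i\ge N_i/8$, and

$$
|e_i|=|m_i(z)|\,\frac{N_i}{\rho_i+t_i}
=|m_i(z)|\Big(1+\frac{\hat\rho_i+\hat t_i-\rho_i-t_i}{\rho_i+t_i}\Big)
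\le|m_i(z)|(1+8\Delta_i).\qquad∎
$$

## B The Approximation Scheme (Proofs)

### B.1 The Relaxation

*Proof of Lemma 5.* Take $\mathbf Z=z^\circ(z^\circ)^\top$ with $z^\circ=\mathrm{lift}(x^\circ,b^\circ)$. The equality constraints hold for every lift. Lemma 3 gives the remaining constraints and the bound on the value. ∎

### B.2 Rounding

*Proof of Lemma 6.* Expectations are over $\chi$, and we abbreviate $\mathrm{val}=\mathrm{val}(\mathbf Z)$.

*Moments.* The matrix $\mathbf V^\top\mathbf{BV}$ is diagonal and $\mathbf{VV}^\top=\mathbf Z$. So every outcome satisfies

$$
z^\top\mathbf Bz=\mathrm{tr}(\mathbf V^\top\mathbf{BV})=\langle\mathbf B,\mathbf Z\rangle=0 .
$$

Also $\mathbb E\,zz^\top=\mathbf Z$. In particular $\mathbb E\,z_0^2=1$ and $\mathbb E\|m(z)\|_w^2=\mathrm{val}$.

By four-wise independence, every linear form $\alpha$ satisfies $\mathbb E\,\alpha(z)^4\le3(\mathbb E\,\alpha(z)^2)^2$. By Cauchy–Schwarz, any two linear forms then satisfy

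$$
\mathbb E\big[\alpha(z)^2\beta(z)^2\big]\le3\,\mathbb E\,\alpha(z)^2\;\mathbb E\,\beta(z)^2 .
$$

Define

$$
W(z)=\Big(\sum_iw_i\,m_i(z)^2\theta_i(z)^2\Big)^{1/2},\qquad W_0(z)=|\theta_0(z)|\,\|m(z)\|_w .
$$

The test constraints of (4.1) give

$$
\mathbb E\,W^2\le3\cdot36\eta^2\,\mathrm{val},\qquad\mathbb E\,W_0^2\le3\eta^2\,\mathrm{val}. \tag{B.1}
$$

*Unusable outcomes.* If $z$ is not usable, then $z_0^2\le\eta^2+64\,\theta_0(z)^2$. Therefore

$$
\mathbb E\big[z_0^2\,\mathbf 1_{\text{usable}}\big]\ge1-65\eta^2>0. \tag{B.2}
$$

So some outcome is usable. Let $\lambda$ be the least value of $\phi(\pi(z))$ over usable outcomes.

*Usable outcomes.* If $z$ is usable, then $z/z_0$ is the lift of $\pi(z)$ and satisfies the hypothesis of Lemma 4. Apply that lemma, take the norm $\|\cdot\|_w$, and multiply by $z_0^2$. This gives

$$
\lambda z_0^2\le|z_0|\,\|m(z)\|_w+8W(z)+16W_0(z). \tag{B.3}
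$$

The right side is nonnegative for every outcome. Taking expectations, and using (B.1), (B.2) and Cauchy–Schwarz,

$$
\lambda(1-65\eta^2)\le\big(1+48\sqrt3\,\eta+16\sqrt3\,\eta\big)\sqrt{\mathrm{val}}\le(1+111\eta)\sqrt{\mathrm{val}}.\qquad∎
$$

### B.3 The Main Theorem

*Proof of Theorem 1.* By Lemma 2, some guess on the list is accurate for the reference point. For $\eta\le1/200$,

$$
\frac{(1+111\eta)(1+8\eta)}{1-65\eta^2}\le1+125\eta=1+\tfrac58\epsilon .
$$

By Lemmas 1, 5 and 6, that guess yields a point with

$$
\phi(x,b)\le\big(1+\tfrac58\epsilon\big)\big(\mathrm{OPT}+\tfrac\delta2\big)\le(1+\epsilon)\mathrm{OPT}+\tfrac{13}{16}\delta .
$$

Lemma 7 in Appendix E implements the algorithm in polynomial time per guess, with a further loss of at most $\delta/8$. The running time now follows from Lemma 2. ∎

## C Hardness

Here we show that the dependence on $1/\epsilon$ cannot be polynomial.

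**Theorem 2.** *For trilateration, the GPS problem and sphere fitting, it is NP-hard to find a point with*

$$
\phi(x,b)^2\le\mathrm{OPT}^2+\tau,\qquad\text{where }\tau=\frac{10^{-11}}{nd^6}.
$$

*This holds even if the weights are equal, every $r_i=1$, and the anchors lie in the unit ball with coordinates in $\frac17\mathbb Z$. Consequently, unless P = NP, the guarantee of Theorem 1 cannot be achieved in time $\mathrm{poly}(n,d,\ell,\frac1\epsilon,\frac1\delta)$.*

### C.1 The Instance

We reduce from positive 1-in-3 SAT, which is NP-complete [9, problem LO4]. An instance has $M\ge1$ clauses, each a set of three variables. It asks for an assignment making exactly one variable in each clause true.

Number the variables $1,\dots,d-2$, adding unused ones so that $d\ge100$. Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. For the $c$-th clause $\{i,j,k\}$, let

$$
v_c=2\mathbf e_i+2\mathbf e_j+2\mathbf e_k+\mathbf e_{d-1}+\mathbf e_d,\qquad\mathbf H_c=\mathbf I-\tfrac17v_cv_c^\top .
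$$

Since $\|v_c\|^2=14$, the matrix $\mathbf H_c$ is a symmetric orthogonal reflection. Let $\mathbf H_0=\mathbf I$.

Call $\sigma\in\{\pm1\}^d$ a *solution* if $\langle v_c,\sigma\rangle=0$ for every clause. This equation holds exactly when $\sigma_{d-1}=\sigma_d$ and $\sigma_i+\sigma_j+\sigma_k=-\sigma_d$. So solutions correspond to satisfying assignments, where variable $i$ is true when $\sigma_i=\sigma_d$.

For each $c\in\{0,\dots,M\}$, take as anchors the $2d$ vectors $\pm\mathbf H_c\mathbf e_j$ and one copy of the origin. With $D=2d+1$, we have $n=(M+1)D$. Set $w_i=1/n$ and $r_i=1$.

Write $\varrho=\|x\|$, and let $\mu(x)$ be the average distance from $x$ to the anchors. The anchors sum to zero, so the average squared distance is $\varrho^2+2d/D$. The two objectives are therefore

$$
f_1(x)=\phi(x,0)^2=\varrho^2+\tfrac{2d}D+1-2\mu(x),\qquad
f_2(x)=\min_b\phi(x,b)^2=\varrho^2+\tfrac{2d}D-\mu(x)^2 .
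$$

We have $f_2\le f_1$. Pairing opposite anchors shows $\mu(x)\ge2d/D\ge\frac12$.

### C.2 The Analysis

*Proof of Theorem 2.* Let $f$ be either $f_1$ or $f_2$. Suppose that a solution $\sigma$ exists and that $f(x)\le\mathrm{OPT}^2+\tau$. We show that the sign vector of $x$ is a solution. This can be checked in polynomial time, so the first claim follows.

Let $C=1+\varrho^2$ and $y_{cj}=(\mathbf H_cx)_j$. The distances from $x$ to $\pm\mathbf H_c\mathbf e_j$ are $\sqrt{C\mp2y_{cj}}$, and $\sum_jy_{cj}^2=\varrho^2$ for each $c$.

*Step 1: an upper bound on OPT.* The point $\sigma/(4d)$ has norm $1/(4\sqrt d)$ and is fixed by every $\mathbf H_c$. Its distance $\rho$ to any nonzero anchor satisfies $|\rho-1|\le|\rho^2-1|\le9/(16d)$. Using $d\ge100$,

$$
D\cdot\mathrm{OPT}^2\le\Big(1-\frac1{4\sqrt d}\Big)^2+\frac{81}{128d}\le1-\frac1{6\sqrt d}.
$$

Since $D\tau\le1/(24\sqrt d)$, we obtain

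$$
Df_2(x)\le1-\frac1{8\sqrt d}. \tag{C.1}
$$

*Step 2: the norm of $x$.* The quantity $f_2(x)$ is the variance of the $n$ distances. Two numbers contribute at least half their squared difference to a sum of squared deviations. Moreover,

$$
\big(\sqrt{C+2y}-\sqrt{C-2y}\big)^2\ge\frac{4y^2}{C}.
$$

Summing over opposite pairs gives $Df_2(x)\ge2\varrho^2/(1+\varrho^2)$. By (C.1), $\varrho<1$.

Next, $Df_2(0)=1-1/D\ge1-1/(20\sqrt d)$, and $\sqrt{f_2}$ is 1-Lipschitz. By (C.1),

$$
\sqrt D\,\varrho\ge\sqrt{Df_2(0)}-\sqrt{Df_2(x)}\ge\frac12\Big(\frac1{8\sqrt d}-\frac1{20\sqrt d}\Big).
$$

Hence $\varrho\ge1/(40d)$.

*Step 3: equal magnitudes.* For $u\in[0,1]$, let

$$
\kappa(u)=\sqrt{1+\sqrt u}+\sqrt{1-\sqrt u}=2-\frac u4-\frac{5u^2}{64}-\cdots .
$$

All later coefficients are negative, so $\kappa(u)+u^2/16$ is concave.

Put $u_{cj}=4y_{cj}^2/C^2\in[0,1]$. For each $c$, the average of $u_{cj}$ over $j$ is $\bar u=4\varrho^2/(dC^2)$. The distances to $\pm\mathbf H_c\mathbf e_j$ sum to $\sqrt C\,\kappa(u_{cj})$.

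The point $x_\sigma=\varrho\sigma/\sqrt d$ has the same norm as $x$, and all of its values $u_{cj}$ equal $\bar u$. Jensen's inequality and $C\ge1$ give

$$
\mu(x_\sigma)-\mu(x)\ge\frac1{16n}\sum_{c,j}(u_{cj}-\bar u)^2 .
$$

Since $\mu\ge\frac12$, both objectives satisfy $f(x)-f(x_\sigma)\ge\mu(x_\sigma)-\mu(x)$. Therefore

$$
\sum_{c,j}(u_{cj}-\bar u)^2\le16n\tau. \tag{C.2}
$$

*Step 4: decoding.* Let $x'=\sqrt d\,x/\varrho$. Then $u_{cj}-\bar u=\bar u\,\big((\mathbf H_cx')_j^2-1\big)$. By Step 2, $\bar u\ge\varrho^2/d\ge1/(1600d^3)$. So (C.2) gives

$$
\big|(\mathbf H_cx')_j^2-1\big|\le1600d^3\sqrt{16n\tau}<\frac1{30}\qquad\text{for all }c,j.
$$

Thus every entry of every $\mathbf H_cx'$ is within $1/30$ of $\pm1$. In particular, $x'$ is within $1/30$ of its sign vector $\sigma'$ in each coordinate.

Fix a clause $c$. The matrix $\mathbf H_c$ acts orthogonally on the five coordinates in the support of $v_c$. So $(\mathbf H_c\sigma')_d$ is within $(1+\sqrt5)/30<1/7$ of $\pm1$. It is also a multiple of $1/7$, so it equals $\pm1$. Hence

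$$
\tfrac17\langle v_c,\sigma'\rangle=\sigma'_d-(\mathbf H_c\sigma')_d\in\{0,\pm2\}.
$$

Since $|\langle v_c,\sigma'\rangle|\le8$, the inner product is zero. So $\sigma'$ is a solution.

For the last claim of the theorem, note that $\mathrm{OPT}\le1$ on these instances. With $\epsilon=\delta=\tau/8$, the guarantee of Theorem 1 implies $\phi^2\le\mathrm{OPT}^2+\tau$. ∎

## D Nearly Linear Time in Fixed Dimension

Here we show that for fixed $d$ the factor $1+\epsilon$ can be removed. We use one fact from real algebraic geometry [19]. In a fixed number of variables, feasibility of a system of rational polynomial inequalities can be decided in time polynomial in their number, degree and bit length. By bisection, we can then minimize a polynomial over a cube to additive error $\zeta$, and find a rational point attaining this accuracy, in time polynomial in the degree, the bit length and $\log\frac1\zeta$.

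**Theorem 3.** *For fixed $d$ and each of the three problems, a rational point with $\phi(x,b)\le\mathrm{OPT}+\delta$ can be computed deterministically in time $n\cdot\mathrm{poly}(\ell,\log\frac n\delta)$.*

*Proof.* Constants in this proof depend on $d$. Let $k=\ell+\log(n/\delta)$. Let $\zeta$ be a sufficiently small constant multiple of $\delta^2/\Lambda$. Define

$$
P(x)=\sum_iw_i(\rho_i^2+r_i^2),\qquad G_0(x)=\sum_iw_i\rho_i,\qquad G_1(x)=\sum_iw_ir_i\rho_i .
$$

For trilateration, $\phi(x,0)^2=P-2G_1$. For the GPS problem,

$$
\min_b\phi(x,b)^2=P-2G_1-\Big(G_0-\sum_iw_ir_i\Big)^2 .
$$

Call the relevant function $F(x)$. The function $P$ is a quadratic polynomial, so it suffices to approximate $G_0$ and $G_1$.

*The tree.* Build a quadtree on $[-\Lambda,\Lambda]^d$. An anchor is *near* a cube of side $s$ if its distance to the center is less than $4sd$. Split a cube if it has a near anchor and $s>\zeta$.

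Every anchor is near the root, and an anchor near a child is near its parent. Each anchor is near $O(1)$ cubes per level, and there are $O(k)$ levels. So the tree has $O(nk)$ cubes, and the near lists can be computed from the top down in time $n\cdot\mathrm{poly}(k)$.

*The polynomials.* Suppose $a_i$ is near the parent of a cube $Q$ but is not near $Q$. Let $o$ be the center of $Q$. For $x\in Q$ we have $\|x-o\|\le\|o-a_i\|/8$. Hence

$$
\rho_i=\|o-a_i\|\sqrt{1+u(x)},\qquad u(x)=\frac{\|x-a_i\|^2}{\|o-a_i\|^2}-1,\qquad|u(x)|\le\frac12 .
$$

Truncate the binomial series after $O(k)$ terms, expand in monomials, and round the coefficients to $O(k^2)$ binary places. This gives a polynomial of degree $O(k)$ that is within $\zeta$ of $\rho_i$ on $Q$. There are $O(nk)$ such pairs $(i,Q)$, and each costs $\mathrm{poly}(k)$ time.

Add these polynomials down the tree, once with weights $w_i$ and once with weights $w_ir_i$. At a leaf, each anchor either has contributed exactly once or is still near. In the second case the leaf has side at most $\zeta$, so $\rho_i=O(\zeta)$ on it, and we use $0$ in place of $\rho_i$ in $G_0$ and $G_1$. On each leaf we thus obtain a polynomial within $O(\Lambda\zeta)$ of $F$, with degree and bit length $\mathrm{poly}(k)$.

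*The output.* Minimize each polynomial over its leaf to error $\zeta$, and keep the point with the smallest polynomial value. The root contains $x^\circ$, so this point satisfies $F(x)\le F(x^\circ)+\delta^2/16$. By Lemma 1, $\sqrt{F(x)}\le\mathrm{OPT}+3\delta/4$. In the GPS problem, finish by computing $b=\sum_iw_i(r_i-\rho_i)$ to error $\delta/4$. ∎

## E Numerical Precision

**Lemma 7.** *Algorithm 1 can be implemented with rational arithmetic in time $\mathrm{poly}(n,d,\ell,\frac1\epsilon,\log\frac1\delta)$ per guess. The bound on $\phi$ obtained from Lemmas 5 and 6 increases by at most $\delta/8$.*

*Proof.* We run the procedure below on every guess for a fixed polynomial time and discard any failures. Only its behavior on an accurate guess matters.

Let $z^\circ=\mathrm{lift}(x^\circ,b^\circ)$. Let $K$ bound $d+3$, $1/\eta$, $\Lambda$, $|\hat b|$, $\|z^\circ\|^2+1$, and the norms of all the forms $m_i$ and $\theta_i$. By Lemmas 1 and 2, we can compute such a $K$ with $\log K$ polynomial. Let $\zeta\in(0,1)$ be a precision parameter.

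*Solving the program.* Add the constraint $\mathrm{tr}\,\mathbf Z\le K$ to (4.1), and relax its original linear constraints by $\zeta$. The resulting set is bounded and contains $z^\circ(z^\circ)^\top$. It also contains a ball of radius $\zeta/K^{O(1)}$, centered at that matrix plus a small multiple of $\mathbf I$. So the ellipsoid method [11] finds a rational $\mathbf Z$ in this set with

$$
\mathrm{val}(\mathbf Z)\le\mathrm{val}\big(z^\circ(z^\circ)^\top\big)+\zeta .
$$

*Factoring.* Symmetric matrices can be diagonalized to backward error $\zeta$ in time polynomial in their bit length and $\log\frac1\zeta$, for example by Jacobi's method. Doing this twice, at slightly higher precision, gives a rational $\mathbf V$ such that $\|\mathbf{VV}^\top-\mathbf Z\|\le\zeta$ and the off-diagonal entries of $\mathbf V^\top\mathbf{BV}$ are at most $\zeta$ in magnitude.

*Rounding.* Every outcome now has $\|z\|\le K^{O(1)}$ and $|z^\top\mathbf Bz|\le K^{O(1)}\zeta$. The moment bounds (B.1) and (B.2) hold up to additive $K^{O(1)}\zeta$.

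For a usable $z$, subtract $z^\top\mathbf Bz/z_0$ from the coordinate $s$. This puts $z$ exactly on the cone and changes neither $\pi(z)$ nor usability. Since $|z_0|\ge\eta$, it changes each linear form by at most $K^{O(1)}\zeta$. Hence (B.3) holds up to additive $K^{O(1)}\zeta$, and the final bound on $\lambda$ holds up to additive $K^{O(1)}\sqrt\zeta$.

Choosing $\log\frac1\zeta=O(\log\frac K\delta)$ makes this loss at most $\delta/16$. Finally, evaluate $\phi$ at each returned point to error $\delta/32$ and select the smallest value. This loses at most another $\delta/16$. ∎
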